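# A short proof of complete localisation in the Bouchaud–Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead and Pymar proved that the Bouchaud–Anderson model with Weibull potential concentrates on a single site, which maximises an explicit local functional. We give a short, self-contained proof, with the same site and the same radii of influence. One explicit supersolution replaces the path and cluster expansions. One tail comparison replaces the Laplace asymptotics and the point process. The proof needs fewer assumptions on the traps and gives a rate of convergence.

## 1. The theorem

Let $\xi$ and $\sigma$ be independent i.i.d. fields on $\mathbb Z^d$, with joint law $\mathbf P$. Write $|\cdot|$ for the $\ell^1$ norm, $B(z,n)$ for its balls, and $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$. The Bouchaud–Anderson model is
$$\partial_tu=Hu,\qquad u(0,\cdot)=\mathbf 1_{\{0\}},\qquad H=\Delta\sigma^{-1}+\xi .$$
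Let $X$ be the walk that waits at $x$ for an exponential time of mean $\sigma(x)$ and then jumps to a uniformly chosen neighbour. Its generator is $\sigma^{-1}\Delta$. As usual, $u$ is the Feynman–Kac solution:
$$u(t,x)=\mathbb E_0[\mathcal E_t;\,X_t=x],\qquad \mathcal E_t=\exp\int_0^t\xi(X_s)\,ds,\qquad U(t)=\sum_xu(t,x).$$
We make three assumptions.

* **(A1)** For some $\gamma>0$, $\mathbf P(\xi(0)>x)=e^{-x^\gamma}$ for all $x\ge0$.
* **(A2)** For some $\delta>0$, $\sigma(0)\ge\delta$. The limit $\mu=\lim_{x\to\infty}\log(-\log\mathbf P(\sigma(0)>x))/\log x$ exists in $[0,\infty]$. For bounded traps, $\mu=\infty$.
* **(A3)** If $d=1$, then $\mathbf E\log(1+\sigma(0))<\infty$.

Reading $\mu/(\mu+1)$ as $1$ when $\mu=\infty$, define the radii of influence by
$$m=(\gamma-1)^+\frac{\mu}{\mu+1},\qquad \rho=\Big\lfloor\frac{m+1}2\Big\rfloor,\qquad\rho_\xi=\Big\lfloor\frac m2\Big\rfloor .$$
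Let $\lambda(z)$ be the principal Dirichlet eigenvalue of $\Delta\sigma^{-1}+\xi\mathbf 1_{B(z,\rho_\xi)}$ in $B(z,\rho)$. Fix $\theta\in(0,1/2)$ and put
$$R=t(\log t)^{1/\gamma},\qquad V=[-R,R]^d\cap\mathbb Z^d,\qquad L=((1-\theta)\log|V|)^{1/\gamma},$$
$$\Pi=\{z\in V:\xi(z)>L\},\qquad \Psi_t(z)=\lambda(z)-\frac{|z|}{\gamma t}\log\log t .$$

**Theorem.** *Assume (A1)–(A3). There is a constant $C$ such that, with probability tending to one as $t\to\infty$, $\Psi_t$ has a unique maximiser $Z_t$ in $\Pi$ and*
$$\frac{u(t,Z_t)}{U(t)}\ge1-C(\log t)^{-1/\gamma}.$$

### Previous results

Muirhead and Pymar [MP, Theorem 1.7] proved that $u(t,Z_t)/U(t)\to1$ in probability, for this same $Z_t$. Their hypotheses imply ours. In particular, for $d=1$ they assume $\mathbf P(\sigma(0)>x)<(\log x)^{-1-\varepsilon}$ for large $x$, which gives (A3). I know of no other proof of their theorem.

For constant traps, the model is the parabolic Anderson model. There, complete localisation was proved for Pareto potentials in [KLMS], for $\gamma=1$ in [LM], for $\gamma<2$ in [ST], and for all $\gamma$ in [FM]. Double-exponential potentials were treated later in [BKS] and, with traps, in [MPS]. These later papers also rely on path expansions and point process convergence.

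### What is new

The main contribution is the proof, which replaces the following parts of [MP].

| In [MP] | Here |
|---|---|
| Cluster expansion, equivalence classes of paths, and decay of an eigenfunction on a macroscopic ball | One supersolution (Lemma 2) |
| Path expansions of eigenvalues and Laplace analysis of the local profile | Green's identity and a tail comparison (Lemmas 1 and 4) |
| Coarse graining for $d=1$; cluster geometry for $d\ge2$ | Markov's inequality and one counting argument (Lemma 5) |
| Coupling and Poisson limit | One first-moment sum (Proposition 6) |

The rate in the theorem is not stated in [MP]. We also remove their assumptions that the traps have a continuous density, a very thin lower tail and a precisely regular upper tail. Constant traps are allowed, so the proof covers the Weibull parabolic Anderson model too. The separate results of [MP] on limit laws, ageing and optimality of the radii are neither used nor reproved.

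Several ideas are borrowed. Truncating the potential around a site, and sorting trajectories by the best site they visit, come from [MP]. Comparing the solution with an eigenfunction goes back to [GKM], and exponential weights to [CT]. Obtaining a gap by conditioning on the competitors is the idea of the isolation lemma [MVV, BV]. The construction in Lemma 5 is that of Lipschitz percolation [DDGHS]. No result from these papers is assumed: we use only textbook facts about matrices and Markov chains.

## 2. Notation and a single peak

Throughout, $t$ is large, and $c,C$ are positive constants depending only on the model and $\theta$. Set
$$a=(\log|V|)^{1/\gamma},\quad b=\frac{a-L}3,\quad K=\frac{\delta b}4,\quad\beta=\frac{\log K}t,\quad g=a^{1-\gamma},\quad r=\frac g\beta,\quad j=\lceil\log^2t\rceil .$$
Each of $a,L,b,K$ is of order $(\log t)^{1/\gamma}$. The gap between the best two sites will be of order $g=o(a)$. The distance to the best site will be of order $r=t^{1+o(1)}=o(R)$. We may decrease $\delta$ so that $\delta\le d^{-1/\gamma}$, and then
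$$\beta\le\frac{\log\log t}{\gamma t}\le\beta+\frac Ct.\tag{1}$$
The radii satisfy $\kappa:=\min(2\rho+1,\,2\rho_\xi+2)>m$.

### A good event

Let $\mathcal G$ be the event that:

* **(G1)** $\xi\le2a$ on $V$;
* **(G2)** $\xi\le L$ on $B(z,3j)\setminus\{z\}$ for every $z\in\Pi$;
* **(G3)** if $\rho\ge1$, then $\sigma\le t$ on $V$;
* **(G4)** trajectories that leave $V$ by time $t$ contribute at most $1$ to $U(t)$.

Then $\mathbf P(\mathcal G)\to1$. Indeed, (G1) fails with probability at most $|V|^{1-2^\gamma}$, and (G2) with probability at most $(6j+1)^d|V|^{2\theta-1}$. A union bound also gives (G3), because $\rho\ge1$ forces $\mu>0$.

For (G4), Borel–Cantelli shows that almost surely $\max_{|x|\le n}\xi(x)\le(2d\log n)^{1/\gamma}$ for all large $n$. This is at most $Cn/t$ when $n\ge R$. Jump rates are at most $1/\delta$, so trajectories with exactly $n\ge R$ jumps contribute at most $e^{Cn}(t/\delta)^n/n!$. Since $R/t\to\infty$, this is at most $2^{-n}$. Summing over $n$ gives (G4).

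### Two local eigenvalues

Let $\xi^z(z)=\xi(z)$, and let $\xi^z(x)=\min(\xi(x),L)$ for $x\ne z$. Define

* $\Lambda_z$ as the principal Dirichlet eigenvalue of $\sigma^{-1}\Delta+\xi^z$ in $B(z,j)$;
* $\lambda_z$ as that of $\sigma^{-1}\Delta+\xi^z\mathbf 1_{B(z,\rho_\xi)}$ in $B(z,\rho)$.

Transposition preserves eigenvalues, so on $\mathcal G$ we have $\lambda_z=\lambda(z)$ for all $z\in\Pi$. By Perron–Frobenius, a principal eigenvalue is monotone in the potential and the domain, and is at most the largest row sum. Hence
$$\xi(z)-1/\sigma(z)\le\lambda_z\le\Lambda_z\le\max(\xi(z),L).\tag{2}$$
Let $\phi_z$ be the positive eigenvector for $\Lambda_z$, normalised by $\phi_z(z)=1$ and extended by zero. The corresponding eigenvector of $\Delta\sigma^{-1}+\xi^z$ is $\phi_z^*=\sigma\phi_z/\sigma(z)$.

**Lemma 1.** *Suppose $\xi(z)\ge L+b$, and put $Y_z=\sum_{\rho_\xi<|x-z|\le\rho}\xi^z(x)$. Then*
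$$\max\{\phi_z(x),\phi_z^*(x)\}\le(2K)^{-|x-z|},\tag{3}$$
$$\Lambda_z\le\xi(z)-\frac1{2\sigma(z)},\qquad \Lambda_z-\lambda_z\le\frac{Ca^{-\kappa}(1+Y_z)}{\sigma(z)}.\tag{4}$$

*Proof.* Take $z=0$ and write $\phi=\phi_0$. For $x\neq0$, (2) gives $\Lambda_0-\xi^0(x)\ge b/2=2K/\delta$. The eigenvalue equation $\Delta\phi=\sigma(\Lambda_0-\xi^0)\phi$ in $B(0,j)$ therefore gives
$$\phi(x)\le\frac{\sigma(x)\phi(x)}\delta\le\frac1{2K}\max_{y\sim x}\phi(y)\qquad(x\ne0).$$
So $\phi$ is maximal at $0$, and iteration gives $\sigma(x)\phi(x)/\delta\le(2K)^{-|x|}$ for $x\neq0$. This proves (3). The equation at $0$ now gives the first bound in (4), since $\Delta\phi(0)\le-1/2$.

Let $\psi$ be the eigenvector for $\lambda_0$, normalised and extended in the same way. The same argument gives $\psi(x)\le(2K)^{-|x|}$. Substituting both eigenvalue equations into $\sum\psi\Delta\phi=\sum\phi\Delta\psi$ yields
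$$(\Lambda_0-\lambda_0)\sum\sigma\phi\psi=\sum_{\rho_\xi<|x|\le\rho}\xi^0\sigma\phi\psi+\sum_{|x|=\rho+1}\phi\,\Delta\psi\le Ca^{-2\rho_\xi-2}Y_0+Ca^{-2\rho-1}.$$
Finally, $\sum\sigma\phi\psi\ge\sigma(0)$. ∎

## 3. The supersolution

This section is deterministic and assumes $\mathcal G$. A *peak* is a site $z\in V$ with $\xi(z)\ge L+b$. By (G2), the balls $B(z,j+1)$ around peaks are disjoint, and $\xi^z=\xi$ on each of them. Define
$$D_\zeta=V\setminus\{\text{peaks }y\text{ with }\Lambda_y>\zeta\}.$$

The next lemma costs $1/t$ in the growth rate, which is only a factor $e$ by time $t$. It requires no gap between eigenvalues.

**Lemma 2.** *Let $A$ be $H$ or $H^{\mathsf T}=\sigma^{-1}\Delta+\xi$, and let $\zeta\ge L+2b$. Let $W>0$ satisfy $W(x)\le KW(y)$ whenever $x\sim y$. Then there is a function $h$ such that $t^{-2}W\le h\le W$, $h=W$ at the peaks in $D_\zeta$, and*
$$Ah\le(\zeta+1/t)h\quad\text{on }D_\zeta .$$

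*Proof.* Let $f_y=\phi_y^*$ if $A=H$, and $f_y=\phi_y$ if $A=H^{\mathsf T}$. Set
$$h=t^{-2}W+(1-t^{-2})\sum_{\text{peaks }y\in D_\zeta}W(y)f_y .$$
The $f_y$ have disjoint supports, and $W(y)f_y\le W$ by (3). This gives the bounds on $h$ and its values at the peaks.

For either choice of $A$ and any $f\ge0$,
$$Af(x)\le\xi(x)f(x)+\delta^{-1}\max_{x'\sim x}f(x').$$
In particular, $AW\le(\xi+b/4)W$. For a peak $y\in D_\zeta$, the function $(A-\zeta-1/t)f_y$ is at most $-f_y/t$ on $B(y,j)$ and vanishes outside $B(y,j+1)$. If $|x-y|=j+1$, then $f_y(x)=0$ and
$$W(y)Af_y(x)\le K^{j+1}W(x)\,\delta^{-1}(2K)^{-j}\le t^{-2}W(x).$$
Adding these estimates gives, for $x\in D_\zeta$,
$$t^2(A-\zeta-1/t)h(x)\le W(x)\Big[\xi(x)+\frac b4-\zeta+1-\Big(t-\frac1t\Big)\mathbf 1_{\{x\text{ is a peak}\}}\Big].$$
The bracket is negative at peaks because $\xi(x)\le2a$. It is negative elsewhere because $\xi(x)<L+b$. ∎

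Define the score of a site, and the score of its competition, by
$$\Phi(z)=\Lambda_z-\beta|z|,\qquad\Phi^*(z)=\max\Big\{L+2b,\ \max_{y\in V\setminus\{z\}}\Phi(y)\Big\}.$$
Let $\tau_z$ be the hitting time of $z$.

**Proposition 3.** *On $\mathcal G$, every peak $z$ satisfies*
$$U(t)\ge\mathbb E_0\big[\mathcal E_{\tau_z}e^{\Lambda_z(t-\tau_z)};\ \tau_z\le t\big],\tag{5}$$
$$U(t)-u(t,z)\le\frac CK\,U(t)+t^Ce^{t\Phi^*(z)}.\tag{6}$$

*Proof.* For a finite set $D$, let $\tau^D$ be its exit time and $H_D$ the restriction of $H$ to $D$. Then
$$p^D_s(x,y):=\mathbb E_x[\mathcal E_s;\,X_s=y,\ s<\tau^D]=e^{sH_D^{\mathsf T}}(x,y)=e^{sH_D}(y,x).$$
Since $\phi_z\le1$, we have $\mathbb E_z\mathcal E_s\ge\sum_xp_s^{B(z,j)}(z,x)\phi_z(x)=e^{\Lambda_zs}$. The strong Markov property gives (5).

These semigroups preserve positivity, so the function in Lemma 2 satisfies
$$e^{sA_D}h\le e^{(\zeta+1/t)s}h\quad\text{on }D=D_\zeta.\tag{7}$$
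Take $A=H^{\mathsf T}$ and $W=1$. Then (7) shows that trajectories staying in $D_{L+2b}$ contribute at most $t^2e^{1+t(L+2b)}$ to $U(t)$. Those leaving $V$ contribute at most $1$.

Every other trajectory visits a peak $y$ with $\Lambda_y>L+2b$ and stays in $D_{\Lambda_y}$: take a visited peak with the largest eigenvalue. Fix such a peak $y$, and use Lemma 2 with
$$\zeta=\Lambda_y,\qquad D=D_\zeta,\qquad W(x)=K^{-|x-y|}.$$
Note that $h(y)=1$. With $A=H$, (7) gives
$$p_s^D(y,x)\le e^{1+\Lambda_ys}K^{-|x-y|}\qquad(s\le t).$$
By the strong Markov property, trajectories that visit $y$ and stay in $D$ therefore contribute at most $eI_yK^{-|x-y|}$ to $u(t,x)$, where
$$I_y=\mathbb E_0\big[\mathcal E_{\tau_y}e^{\Lambda_y(t-\tau_y)};\ \tau_y\le t,\ \tau_y<\tau^D\big].$$
With $A=H^{\mathsf T}$, (7) says that $\mathcal E_se^{-(\zeta+1/t)s}h(X_s)\mathbf 1_{\{s<\tau^D\}}$ is a supermartingale. Stopping it at $\min(\tau_y,t)$ gives
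$$I_y\le e^{1+t\Lambda_y}h(0)\le e^{1+t\Phi(y)}.$$

Now sum over $x\ne z$. The peaks $y\neq z$ contribute at most $C|V|e^{t\Phi^*(z)}$. For $y=z$, use $I_z\le U(t)$ from (5), together with $\sum_{x\ne z}K^{-|x-z|}\le C/K$. This proves (6). ∎

It remains to find a peak that beats its competition and can be reached cheaply, and to identify it with $Z_t$.

## 4. The two eigenvalues have the same tail

Let $F(T)=\mathbf P(\lambda_0\ge T)$.

**Lemma 4.** *For $L+b\le T\le T'\le3a$,*
$$e^{-C(T'-T)/g}\le F(T')/F(T)\le e^{-c(T'-T)/g}.\tag{8}$$
*Moreover, uniformly for $L+2b\le T\le2a$,*
$$\mathbf P(\Lambda_0\ge T)\le(1+o(1))F(T).\tag{9}$$

*Proof.* Condition on all variables except $\xi(0)=x$. By the Rayleigh–Ritz formula in $\ell^2(\sigma)$, $\lambda_0$ is a convex nondecreasing function of $x$. By (2), it lies in $[x-1/\delta,x]$ for $x\ge L$. Its slope is therefore at most $1$, and on $[L+b,\infty)$ it is at least $(b-1/\delta)/b\ge1/2$.

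It follows that the conditional probability of $\{\lambda_0\ge T\}$ is $G(T)=\exp(-x_T^\gamma)$, where
$$T\le x_T\le T+1/\delta,\qquad T'-T\le x_{T'}-x_T\le2(T'-T).$$
On $[L,4a]$ the derivative of $x^\gamma$ is of order $1/g$. Thus (8) holds for $G$, and averaging gives it for $F$.

For (9), note that $\Lambda_0\ge T$ implies $\xi(0)\ge T$, so (4) applies. We split according to whether $\sigma(0)$ is below a threshold $w$. If $\kappa>\gamma-1$, take $w=\delta$. Otherwise $\gamma>1$ and $\mu<\infty$, and we take $w=a^\alpha$ with
$$0\le\gamma-1-\kappa<\alpha<\gamma-1-m=\frac{\gamma-1}{\mu+1}.$$

*Case $\sigma(0)\ge w$.* By (4), $\Lambda_0\ge T$ implies
$$\lambda_0\ge T-\varepsilon g(1+Y_0),\qquad\text{where }\varepsilon=Ca^{\gamma-1-\kappa}/w\to0 .$$
The shift in $T$ is bounded, since $Y_0\le Ca$ and $\kappa\geq1$, so (8) applies to $G$. Also, $G(T)$ is independent of $Y_0$, because $\lambda_0$ does not involve $\xi$ outside $B(0,\rho_\xi)$. Hence
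$$\mathbf P(\Lambda_0\ge T,\ \sigma(0)\ge w)\le F(T)\,\mathbf Ee^{C\varepsilon(1+Y_0)}=(1+o(1))F(T).$$
The last step is dominated convergence: $Y_0=0$ if $\gamma\le1$, and $\xi(0)$ has all exponential moments if $\gamma>1$.

*Case $\sigma(0)<w$.* This can occur only when $w=a^\alpha$. By (4), $\Lambda_0\ge T$ now implies $\xi(0)\ge T+1/(2w)$. On the other hand, (2) gives
$$F(T)\ge\mathbf P(\sigma(0)>4w)\,\mathbf P\big(\xi(0)\ge T+1/(4w)\big).$$
Therefore
$$\frac{\mathbf P(\Lambda_0\ge T,\ \sigma(0)<w)}{F(T)}\le\frac{e^{-c/(wg)}}{\mathbf P(\sigma(0)>4w)}=\exp\big(-ca^{\gamma-1-\alpha}+a^{\alpha\mu+o(1)}\big).$$
This tends to zero because $\alpha\mu<\gamma-1-\alpha$. ∎

## 5. A cheap path to a fixed site

**Lemma 5.** *For each $\eta\in(0,1)$ there is $N<\infty$ such that the following holds for every $z\in\mathbb Z^d$. With probability at least $1-\eta$, there is a self-avoiding nearest-neighbour path $0=x_0,\dots,x_n=z$ with*
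$$n\le(1+\eta)|z|,\qquad\sum_{i<n}\log(1+\sigma(x_i))\le N|z|.$$

*Proof.* For $d=1$, take the straight path and use (A3) and Markov's inequality.

For $d\ge2$, call a site *closed* if $\sigma>N_0$ there, and *open* otherwise. The probability $p$ of being closed tends to zero as $N_0\to\infty$. It suffices to find an open path of length at most $(1+\eta)|z|$ and erase its loops. Join $0$ to $z$ by at most $d$ axis-parallel segments of total length $|z|$. We treat each segment in a coordinate plane containing it, with coordinates in which it runs from $(0,0)$ to $(q,0)$.

Call $(i,k)$ *bad* if $(i,k)$ or $(i+1,k)$ is closed. Allow the moves
$$(i,k)\to(i\pm1,k-1)\ \text{ always},\qquad(i,k)\to(i,k+1)\ \text{ if $(i,k)$ is bad}.$$
Let $f(i)\ge0$ be the supremum of the heights in column $i$ that can be reached from row $0$.

A reachable site can be reached without repeating a site. There are at most $\ell3^\ell$ self-avoiding sequences of $\ell$ steps of these three types that start in row $0$ and end above it in column $i$. Each has at least $\ell/2$ upward steps. At least $\ell/4$ of these start in columns of the same parity, where badness is independent. So the expected number of reachable sites above $(i,0)$ is at most
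$$\omega=\sum_{\ell\ge1}\ell\,3^\ell(2p)^{\ell/4},$$
which tends to zero with $p$. For small $p$, it follows that $f$ is almost surely finite and $\mathbf P(f(i)>0)\le\omega$.

By maximality, $(i,f(i))$ is not bad and $|f(i+1)-f(i)|\le1$. Hence the steps
$$(i,f(i))\to(i+1,f(i))\to(i+1,f(i+1)),\qquad0\le i<q,$$
form an open path once trivial steps are omitted. Its expected number of vertical steps is at most $2\omega q$. Except with probability $2\omega+2\omega/\eta$, it has the correct endpoints and length at most $(1+\eta)q$. Choose $N_0$ so that $d(2\omega+2\omega/\eta)\le\eta$. ∎

## 6. The best site

Fix $M\ge3$. The constants $c,C$ do not depend on $M$, but $C_M$ may. Let $Z$ be a maximiser of $\Phi$ over $V$.

**Proposition 6.** *With probability at least $1-C/M-o(1)$, the event $\mathcal G$ holds, $|Z|\le Mr$,*
$$\lambda_Z-\beta|Z|\ge\Phi^*(Z)+g/M^2,\tag{10}$$
*and there is a self-avoiding nearest-neighbour path $0=x_0,\dots,x_n=Z$ with*
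$$n\le|Z|+M^{-3}r,\qquad\sum_{i<n}\log(1+\sigma(x_i))\le C_Mr.\tag{11}$$

Inequality (10) compares the *smaller* eigenvalue at $Z$ with the *larger* eigenvalue at every other site. It will give both the required gap and the identity $Z=Z_t$.

*Proof.* By (2), $-\log F(T)\sim T^\gamma$ uniformly on $[L+b,3a]$. By (8), $F$ is continuous there. Since $\log(r^d/M)\sim a^\gamma$, there is $T_*\sim a$ with
$$F(T_*+g)=Mr^{-d}.$$
In particular, $T_*\ge L+2b$. Put $S_z=T_*+\beta|z|$ and $V'=\{z\in V:S_z\le2a\}$. For $z\in V'$, (8) gives $F(S_z)\le CMr^{-d}e^{-c|z|/r}$. Hence
$$\sum_{z\in V'}F(S_z)\le CM,\qquad\sum_{z\in V',\ |z|>Mr}F(S_z)\le CMe^{-cM}.\tag{12}$$
We discard $\mathcal G^c$ and four further events, each of probability at most $C/M+o(1)$.

*Height.* The ball $B(0,r)$ contains at least $cr^d$ sites at mutual distance greater than $2\rho$. Their values $\lambda_z$ are independent. Except with probability $e^{-cM}$, one of these values is at least $T_*+g$. Since $\beta r=g$, we get $\Phi(Z)\ge T_*$. Thus $S_Z\le\Lambda_Z\le2a$, and $Z\in V'$.

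*Distance.* By (9) and (12), except with probability $CMe^{-cM}$, no $z\in V'$ with $|z|>Mr$ has $\Lambda_z\ge S_z$. Thus $|Z|\le Mr$.

*Gap.* For $z\in V'$, let
$$T_z=\beta|z|+\max\Big\{T_*,\ \max_{y\in V,\ |y-z|>2j}\Phi(y)\Big\}.$$
This variable is at least $S_z$ and is independent of $(\lambda_z,\Lambda_z)$. For fixed $T\in[S_z,2a]$, Lemma 4 and $\lambda_z\le\Lambda_z$ give
$$\mathbf P(\Lambda_z\ge T,\ \lambda_z<T+g/M^2)=\mathbf P(\Lambda_z\ge T)-F(T+g/M^2)\le(CM^{-2}+o(1))F(S_z).$$
Condition on $T_z$ and sum using (12). Except with probability $C/M+o(1)$, every $z\in V'$ with $T_z\le\Lambda_z\le2a$ has $\lambda_z\ge T_z+g/M^2$.

This applies to $Z$. By (G2) and (2), the sites with $0<|y-Z|\le2j$ have $\Phi(y)\le L\le T_*$. Hence $T_Z\ge\beta|Z|+\Phi^*(Z)$, which proves (10).

*Path.* Let $Q_z$ be the event of Lemma 5 with $\eta=M^{-4}$, weakened by omitting the sites of $B(z,\rho)$ from the sum. It is independent of $\lambda_z$. By (12),
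$$\mathbf P\big(\exists z\in V':\lambda_z\ge S_z\text{ and }Q_z\text{ fails}\big)\le CM^{-3}.$$
We have shown that $\lambda_Z\ge T_Z\geq S_Z$, so we may assume that $Q_Z$ holds. If $\rho=0$, no term was omitted. Otherwise, (G3) bounds the sum of the omitted terms by $C\log t=o(r)$. This proves (11). ∎

## 7. Proof of the theorem

Work on the event of Proposition 6. By (10) and (2), $Z$ is a peak, so $Z\in\Pi$.

**Identifying the site.** For $y\in\Pi\setminus\{Z\}$, (1), (2) and (10) give
$$\Psi_t(y)\le\Phi(y)\le\lambda_Z-\beta|Z|-\frac g{M^2}\le\Psi_t(Z)+\frac{CMr}t-\frac g{M^2}.$$
Since $r/t=g/\log K=o(g)$, the right side is less than $\Psi_t(Z)$. Thus $Z$ is the unique maximiser $Z_t$.

**The total mass.** Force the walk to follow the path in (11), with each holding time at most $1/K$. The step from $x_i$ has probability
$$\frac{1-e^{-1/(K\sigma(x_i))}}{2d}\ge\frac1{2dK(1+\sigma(x_i))}.$$
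The walk then reaches $Z$ by time $n/K\le t$. Since $\xi\ge0$ and $0\le\Lambda_Z\le2a\le CK$, inequality (5) gives
$$\log U(t)\ge\Lambda_Z\Big(t-\frac nK\Big)-n\log(2dK)-\sum_{i<n}\log(1+\sigma(x_i))\ge t\Phi(Z)-M^{-3}r\log K-C_Mr.$$
Now $r\log K=tg$ and $r=o(tg)$. Using (10) and $M\ge3$, we obtain
$$\log U(t)\ge t\Phi^*(Z)+\frac{tg}{2M^2}.$$

**Conclusion.** Substituting this into (6) gives, for large $t$,
$$1-\frac{u(t,Z_t)}{U(t)}\le\frac CK+t^Ce^{-tg/(2M^2)}\le C'(\log t)^{-1/\gamma},$$
because $tg=t^{1+o(1)}$. The constant $C'$ does not depend on $M$. This conclusion holds with probability at least $1-C/M-o(1)$. Letting $t\to\infty$ and then $M\to\infty$ proves the theorem. ∎
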